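\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fB}{\mathfrak B}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Stabilization of nodal and asymmetric solutions of the cubic Nonlinear Schr\"odinger Equation in vector layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that high-order solutions of the two-dimensional cubic nonlinear Schr\"odinger equation can be stabilized in vector media by a weak sinusoidal modulation of the nonlinearity. Every real stationary solution, radial with any number of nodes or asymmetric, is reproduced to any accuracy by one component of a vector soliton with suitable constant couplings. For fixed couplings and small modulation frequency $\ep$, arbitrary input errors of size $\eta$ remain of that size up to a distance of order $\ep^2/\eta$, where $\eta$ can be any large power of $\ep$. The stable distance thus exceeds any power of the period, and the radiated power is $O(\eta^2)$.
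\end{abstract}

\maketitle

\section{Introduction}

The cubic Nonlinear Schr\"odinger Equation (NLS) governs paraxial beams in Kerr media and flat Bose-Einstein condensates \cite{Sulem}. In suitable units it is
\begin{equation}\label{nls}
iu_z=-\Delta u-\gamma(z)|u|^2u,\qquad x\in\mathbb R^2 .
\end{equation}
For $\gamma=1$ the localized stationary solutions $e^{iz}\phi$ satisfy
\begin{equation}\label{stat}
-\Delta\phi+\phi=|\phi|^2\phi .
\end{equation}
The positive radial one is the Townes soliton $Q$. There are also radial solutions $R_n$ with $n$ nodes, and solutions with only a discrete symmetry \cite{Alfimov}. All of them collapse if their amplitude is slightly raised.

Periodic modulation of $\gamma$ was proposed against collapse in optics \cite{Berge} and then for condensates \cite{Saito}. The evidence that it stabilizes the Townes soliton \cite{Torres} and its nodeless vector analogues \cite{Vector} comes from reduced models and simulations. Averaged equations have been analyzed in Ref.~\cite{KPS}. The recent two-component study \cite{AYO} combines these methods for nodeless solitons, and lists the rigorous description of the unaveraged system as open.

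Less is known about high-order solutions. In simulations, a vortex guided by a stabilized Townes soliton survives for a while but radiates continuously \cite{Vortex}. Alexandrescu, Montesinos and P\'erez-Garc\'{\i}a \cite{AMP} obtained the same partial stabilization for a guided mode with one node. Its peak intensity fell by about a factor of three over $400$ units even without nonlinear coupling, and at a power ratio of $0.1$ the node disappeared. They could not stabilize $R_1$ or the asymmetric solutions in scalar media, and considered the latter probably impossible to stabilize. We know of no theorem on the stabilization of such solutions by modulation.

In this paper we prove three results for the unaveraged vector equations, with no symmetry imposed on the perturbations and no numerical input. In the two-beam model of Ref.~\cite{AMP}, every guided mode can be propagated beyond any power of the modulation period with negligible loss, provided its power is small enough (Theorem~\ref{two}). If the lower modes are occupied by auxiliary beams, the same holds at a \emph{fixed} nonlinear coupling (Theorem~\ref{shell}). Finally, every real solution of Eq.~\eqref{stat}, including the asymmetric ones, is approximated by a component of a stabilized soliton (Theorem~\ref{universal}).

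Several ingredients are borrowed. The guiding scheme is that of Refs.~\cite{Vortex,AMP}, and the averaged width dynamics is the Kapitza mechanism of Ref.~\cite{Saito}. Energy-Casimir functionals for mixed states were used in Ref.~\cite{MRW}; see also Ref.~\cite{GLN}. We use modulation theory in a lens frame \cite{Weinstein,Lens} and superadiabatic projections \cite{Nenciu}. Nonlinear adiabatic theorems on a bounded interval of the slow variable are given in Ref.~\cite{Adiab}.

Section~\ref{general} proves a stabilization theorem for a class of vector solitons. Section~\ref{radial} applies it to the modes of the Townes waveguide, and Sec.~\ref{asym} to arbitrary real stationary profiles. Section~\ref{concl} contains our conclusions.

\section{Stabilization of vector solitons in layered media}\label{general}

\subsection{Motivation and model}

An excited beam can pass its power to lower modes. Among beams with identical couplings, however, all overlap integrals are conserved. The transfer is then blocked if stronger beams already occupy the lower modes, much as in the Pauli principle. Only the instability of the width is left for the modulation to control.

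We therefore consider
\begin{equation}\label{sys}
i\partial_zu_j=-\Delta u_j-\gamma(z)\sum_k a_{jk}|u_k|^2u_j ,
\end{equation}
where the beams are divided into groups $I$ and the real constants $a_{jk}=a_{kj}$ depend only on the groups of $j$ and $k$. For any $\gamma$, the Gram matrices $G_I(u)=(\int u_j\bar u_k)_{j,k\in I}$ are conserved. Let $G$ be the block-diagonal matrix that they form, $\mathfrak k$ the space of anti-Hermitian matrices with the same blocks, and $\rho_I=\sum_{j\in I}|u_j|^2$ the group intensities.

We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\operatorname{Re}\int\bar f\cdot g$ and $\omega(f,g)=\langle if,g\rangle$. Primes on functionals denote gradients. For constants $c_I>0$ and $d_I\ge0$ put
\[
S(v)=\tfrac12\|\nabla v\|^2-P(v)+\mathcal C(v),\quad
P=\tfrac14\sum a_{jk}\!\int|v_j|^2|v_k|^2,\quad
\mathcal C=\sum_I\Big(\frac{c_I}2\tr G_I+\frac{d_I}4\tr G_I^2\Big).
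\]
A real Schwartz function $\Phi$, with $G(\Phi)$ diagonal and invertible, is an \emph{admissible soliton} if, for some such constants, $S'(\Phi)=0$ and the Hessian $\cL=S''(\Phi)$ has exactly one negative eigenvalue and kernel
\[
\mathfrak k\Phi+\spn\{\partial_1\Phi,\partial_2\Phi,\partial_\theta\Phi\}.
\]
Here $\theta$ is the polar angle. Then $\mathcal C'(\Phi)=\Lambda\Phi$ with a positive diagonal matrix $\Lambda$, and $e^{i\Lambda z}\Phi$ solves Eq.~\eqref{sys} for $\gamma=1$. In this section the center of mass of $\Phi$ is at the origin.

The Townes soliton is admissible. Indeed, $\cL_-=-\Delta+1-Q^2$ is nonnegative with kernel spanned by $Q$, and $\cL_+=-\Delta+1-3Q^2$ has one negative eigenvalue and kernel $\spn\{\partial_1Q,\partial_2Q\}$ \cite{Weinstein}.

Our modulation is
\begin{equation}\label{mod}
\gamma=1+\chi(T)\,(\ep^3\gamma_1\cos T+\ep^4\gamma_0),\qquad T=\ep z,\quad \gamma_0,\gamma_1>0 .
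\end{equation}
The smooth function $\chi$ equals $1$ for $T\ge2\pi$ and satisfies $\int_0^{2\pi}\chi\cos T\,dT=0$. It can be identically $1$, or a ramp that vanishes for $T\le0$. Put
\begin{gather*}
\kappa=\frac{8P(\Phi)}{\|x\Phi\|^2}=\frac{4\|\nabla\Phi\|^2}{\|x\Phi\|^2},\qquad
E(L,p)=\frac{p^2}2-\frac{\kappa\gamma_0}{2L^2}+\frac{\kappa^2\gamma_1^2}{4L^6},\\
\mathcal G_{L,B,x_0,\xi}\,v(x)=\frac1L\exp\Big(\frac i2\,\xi\cdot(x-x_0)+\frac{i\ep^2B}{4L}|x-x_0|^2\Big)\,v\Big(\frac{x-x_0}L\Big).
\end{gather*}

\begin{theorem}\label{main}
Let $\Phi$ be admissible, let $L_0>0$ and $E(L_0,B_0)<0$, and let $M\ge4$ be an integer. There are $c,C,\ep_0>0$ and profiles $\Psi(T,L,B)=\Phi+O(\ep^3)$ in Schwartz space, $2\pi$-periodic for $T\ge2\pi$, with the following property. Let $\ep<\ep_0$ and $\ep^M\le\eta\le\ep^4$, and let $u(0)$ be any Schwartz function with
\[
\|u(0)-\mathcal G_{L_0,B_0,0,0}\Psi(0,L_0,B_0)\|\le\eta .
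\]
Then the solution of Eqs.~\eqref{sys}, \eqref{mod} exists for $0\le z\le c\ep^2/\eta$, and on this interval
\begin{equation}\label{est}
\|u(z)-\mathcal G_{L,B,x_0,\xi}\,U\Psi(\ep z,L,B)\|\le C\eta,\qquad C^{-1}\le L\le C,\quad |B|\le C,
\end{equation}
for suitable functions $L,B,x_0,\xi,U$ of $z$. Here $U$ is a rotation of the plane combined with a unitary matrix that mixes only components of equal power within a group. If $\chi$ is a ramp, then $\Psi(0,L,B)=\Phi$.
\end{theorem}

With a ramp and $2\gamma_0>\kappa\gamma_1^2$, one can thus launch $\Phi$ itself, and it survives for $z\le c\ep^{2-M}$ for every $M$. If $\gamma$ is replaced by its mean $1+\ep^4\gamma_0$, the virial identity gives $\|xu\|^2=\|x\Phi\|^2(1-\kappa\gamma_0\ep^4z^2)$, and the same input collapses at $z=O(\ep^{-2})$.

The constants are uniform on compact sets of $(\gamma_0,\gamma_1,L_0,B_0)$ with $E<0$. Multiplying $u$ by a constant amounts to rescaling $\gamma$. So for $\chi\equiv1$, relative power errors of order $\ep^4$ are tolerated however small $\eta$ is. Note also that $\gamma$ never changes sign, which Ref.~\cite{AMP} took to be necessary.

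The rest of this section proves Theorem~\ref{main}.

\subsection{The linearized operator}

Let $y$ be the variable of $\Phi$, and put
\[
D=1+y\cdot\nabla,\qquad \mathfrak t=\spn\{\partial_j,iy_j\},\qquad \mathfrak s=\mathfrak t\oplus\spn\{D,i|y|^2\}.
\]
Call $\Phi$ \emph{round} if $\partial_\theta\Phi\in\mathfrak k\Phi$. Let $\fh=\mathfrak k$ in that case, and $\fh=\mathfrak k\oplus\mathbb R\partial_\theta$ otherwise. Write $\fh=\fh_0\oplus\fh_1$, where $\fh_0$ commutes with $G(\Phi)$ and $\fh_1$ consists of the matrices that connect only components of different power. Let $\mathfrak g=\fh\oplus\mathfrak s$.

For skew-adjoint $X$ put $J_X(v)=\frac12\omega(Xv,v)$. Then
\[
dJ_X(v)w=\omega(Xv,w),\qquad \omega(Xv,Yv)=J_{[X,Y]}(v).
\]
The $J_X$ with $X\in\mathfrak k$ are linear coordinates for $G$, and $J_X(\Phi)=0$ for $X\in\mathfrak t$. It follows that $\fh_0\Phi$, $\fh_1\Phi$ and $\mathfrak s\Phi$ are mutually $\omega$-orthogonal. The form $\omega$ vanishes on the first of these spaces and is nondegenerate on the other two. Also, $X\mapsto X\Phi$ is injective on $\mathfrak g$.

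Differentiating $S'$ along dilations and phase changes gives
\begin{equation}\label{chain}
\cL D\Phi=-2\Lambda\Phi,\qquad \cL(i|y|^2\Phi)=-4iD\Phi,\qquad \cL(iy_j\Phi)=-2i\partial_j\Phi .
\end{equation}
Thus $\langle\cL D\Phi,D\Phi\rangle=0$ although $\cL D\Phi\ne0$, so $D\Phi$ is not orthogonal to the negative eigenvector of $\cL$. If $\langle\Lambda\Phi,w\rangle=0$, we can remove that eigenvector from $w$ by subtracting a multiple of $D\Phi$, without changing $\langle\cL w,w\rangle$. Hence
\begin{equation}\label{pos}
\langle\Lambda\Phi,w\rangle=0\ \Longrightarrow\ \langle\cL w,w\rangle\ge0,\ \text{with equality only on }\ker\cL+\mathbb RD\Phi .
\end{equation}

In terms of $\vec w=(w,\bar w)$, the equation $iw_s=\cL w$ reads $i\vec w_s=\cH_0\vec w$. Here $\cH_0=\sigma(-\Delta+\Lambda)+V_0$ and $\sigma=\operatorname{diag}(1,-1)$. The operator $\sigma\cH_0$ is self-adjoint for the complex scalar product $(\cdot,\cdot)$, and $V_0$ is a Schwartz potential plus a finite-rank Schwartz kernel.

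Let $\fB$ be the algebra of operators $\mathsf A$ such that $\langle y\rangle^k\mathsf A\langle y\rangle^k$ is bounded for all $k$. Let $\fB_1$ consist of those for which $\partial_j\mathsf A$ and $\mathsf A\partial_j$ also lie in $\fB$. The product of an element of $\fB_1$ with an element of $\mathfrak g$, in either order, lies in $\fB$.

\begin{lemma}\label{linear}
There is a bounded projection $\Pi$, commuting with $\cH_0$ and vanishing on its generalized kernel, such that:
(i) $\Pi-\frac12(1+\sigma)\in\fB_1$;
(ii) for $\mathsf A\in\fB$, the equation $[\cH_0,W]=[\mathsf A,\Pi]$ has a solution $W\in\fB_1$ that is linear and continuous in $\mathsf A$;
(iii) with sums taken over bases,
\begin{equation}\label{coer}
\|w\|^2\le C\Big\{(\sigma\Pi\vec w,\Pi\vec w)+\sum_{X\in\fh}\omega(X\Phi,w)^2+\sum_{X\in\fh_0\oplus\mathfrak s}\langle X\Phi,w\rangle^2\Big\}.
\end{equation}
\end{lemma}

\proof By the analytic Fredholm theorem, zero is an isolated eigenvalue of $\mathcal A=-i\cL$ of finite multiplicity. Let $\mathcal X_0$ be its generalized eigenspace. The complementary spectral subspace $\mathcal X_1$ is the $\omega$-orthogonal complement of $\mathcal X_0$. By Eq.~\eqref{chain}, $\mathfrak g\Phi$ is an invariant subspace of $\mathcal X_0$, and it contains $i\Lambda\Phi$. So Eq.~\eqref{pos} shows that $\cL$ is positive definite on $\mathcal X_1\cap H^1$. It is coercive there, being a compact perturbation of $-\Delta+\Lambda$.

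On this space $\cH_0$ is self-adjoint for the energy product $(\sigma\cH_0\cdot,\cdot)$. The nonreal spectrum of $\cH_0$ on $L^2$ could consist only of eigenvalues, so it is empty. Take $\delta>0$ inside the spectral gap to the right of zero, and put
\[
R(t)=(\cH_0-\delta-it)^{-1},\qquad \Pi=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb R}R(t)\,dt .
\]
This is the projection onto the positive spectrum.

Let $R_0$ be the resolvent for $V_0=0$. It is a Fourier multiplier, of norm $O(\langle t\rangle^{-1})$ on every polynomially weighted $L^2$ space, while $\partial_jR_0$ has norm $O(\langle t\rangle^{-1/2})$. The identity $R=R_0-R_0(V_0-V_0RV_0)R_0$ gives the same bounds for $R$, $\partial_jR$ and $R\partial_j$. Integrating this identity gives (i). For (ii) take $W=(2\pi)^{-1}\int R\mathsf AR\,dt$, and use $[\cH_0,R\mathsf AR]=[\mathsf A,R]$.

For $f\in H^1\cap\operatorname{Ran}\Pi$, the number $(\sigma f,f)$ is the energy product of $\cH_0^{-1}f$ and $f$, so it is nonnegative. By density this holds on $\operatorname{Ran}\Pi$. Since $\Pi^*\sigma=\sigma\Pi$, the Cauchy-Schwarz inequality gives
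\[
\|f\|^2=(\sigma f,\Pi\sigma f)\le(\sigma f,f)^{1/2}\,\|\Pi\|\,\|f\| .
\]
Complex conjugation, with the two entries of $\vec w$ swapped, exchanges the positive and negative spectral parts. So the first term of Eq.~\eqref{coer} controls the $\mathcal X_1$ component of $w$.

It remains to show that the two sums vanish on $\mathcal X_0$ only at zero. Let $w\in\mathcal X_0$ be $\omega$-orthogonal to $\fh\Phi$. Subtracting an element of $\mathfrak s\Phi$, we obtain $w'$ in the $\omega$-orthogonal complement of $\mathfrak g\Phi$, which is invariant under $\mathcal A$. If $f$ lies in this complement and $\mathcal Af\in\mathfrak g\Phi$, then $\langle\cL f,f\rangle=\omega(\mathcal Af,f)=0$, and Eq.~\eqref{pos} gives $f\in\mathfrak g\Phi$. We have $\mathcal A^kw'=0$ for some $k$. Applying the last observation to $\mathcal A^{k-1}w',\dots,w'$ in turn gives $w'\in\mathfrak g\Phi$, and hence $w'\in\fh_0\Phi$. Thus $w\in(\fh_0\oplus\mathfrak s)\Phi$, and the last sum forces $w=0$. \done

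\subsection{The pulsating profile}

Write $u=\mathcal G_{L,B,x_0,\xi}Uv$ with $U\in\exp\fh_0$, and use the variables $y=(x-x_0)/L$ and $ds=dz/L^2$. Let $\beta\in\mathbb R$ and $\Theta\in\fh_0$ be functions of $\zeta=(T,L,B)$, to be chosen. Put
\[
f=\frac{4\beta}{\ep^2L^3},\qquad \cD=L^2(\ep\partial_T+\ep^2B\partial_L+f\partial_B),
\]
and define $\mu_1,\mu_2$ by
\begin{equation}\label{LB}
L_s=\ep^2L^2B+\mu_1,\qquad B_s=L^2f+\mu_2 .
\end{equation}
Substitution in Eq.~\eqref{sys} gives
\begin{gather}
v_s=\cF(v)+(\mu_1X_1+\mu_2X_2+X+X_0)v,\label{frame}\\
\cF(v)=-i\big[S'(v)-(\gamma-1)P'(v)+\beta|y|^2v\big]+\Theta v,\nonumber\\
X_1=L^{-1}D+\tfrac i4\ep^2B|y|^2,\qquad X_2=-\tfrac i4\ep^2L|y|^2 .\nonumber
\end{gather}
The matrix $X_0\in\mathfrak k$ has blocks $id_I(G_I(v)-G_I(\Phi))$, so that $X_0v=i(\mathcal C'(v)-\Lambda v)$. The element $X\in\fh_0\oplus\mathfrak t$ is an invertible affine function of the derivatives of $x_0,\xi,U$, so it can be prescribed freely. Up to a scalar phase, $U^{-1}U_s$ equals $i\Lambda-\Theta$ minus the $\fh_0$ part of $X$.

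\begin{lemma}\label{profile}
There are unique formal series in $\ep$,
\[
\Psi=\Phi+O(\ep^3),\qquad \beta=O(\ep^3),\qquad \Theta=O(\ep^3),
\]
with coefficients smooth in $\zeta$ and those of $\Psi$ Schwartz in $y$, such that
\[
\cD\Psi=\cF(\Psi),\qquad J_X(\Psi)=J_X(\Phi)\ \ (X\in\fh\oplus\mathfrak t),\qquad \Psi-\Phi\perp\fh_0\Phi+\mathbb RD\Phi .
\]
Moreover,
\begin{equation}\label{beta}
\beta=-\tfrac14\kappa(\gamma-1)+O(\ep^5).
\end{equation}
For $\chi\equiv1$ the series are $2\pi$-periodic in $T$, and $\beta(-T,L,-B)=\beta(T,L,B)$.
\end{lemma}

\proof Note that $\cD=O(\ep)$. Suppose that $\cD\Psi-\cF(\Psi)=-i\ep^kr+O(\ep^{k+1})$, and that the conditions on $J_X$ hold up to $O(\ep^k)$ for $X\in\fh$ and $X=iy_j$. For $k=3$ this is true of $\Psi=\Phi$, $\beta=\Theta=0$.

Put $Y=i\Delta-i\beta|y|^2+\Theta$. Since $P$ and $\mathcal C$ are invariant under $\fh\oplus\mathfrak t$, for $X$ in this space we have
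\[
\omega\big(X\Psi,\cD\Psi-\cF(\Psi)\big)=\cD J_X(\Psi)-J_{[X,Y]}(\Psi).
\]
The choice $X=iy_j$, with $[iy_j,i\Delta]=2\partial_j$, shows that $J_{\partial_j}(\Psi)=O(\ep^k)$. For $X\in\fh$ or $X=\partial_j$ the right side is then $O(\ep^{k+1})$, because $J_{[X,Y]}(\Phi)=0$ and $[X,Y]=O(\ep^3)$. Hence $r\perp\ker\cL$.

Now add $\ep^k(\psi,b,\vartheta)$ to $(\Psi,\beta,\Theta)$. The resulting change in $\cD$ affects $\cD\Psi$ only at order $\ep^{k+1}$. We must therefore solve
\[
\cL\psi+b|y|^2\Phi+i\vartheta\Phi=r ,
\]
with $\omega(X\Phi,\psi)$ prescribed for $X\in\fh$ and $X=iy_j$, and with $\psi\perp\fh_0\Phi+\mathbb RD\Phi$. Both $|y|^2\Phi$ and $i\vartheta\Phi$ are orthogonal to $\ker\cL$. So the equation has an affine space of solutions of dimension $\dim\fh+\dim\fh_0+3$, which is the number of side conditions.

It suffices to show that the homogeneous problem is trivial. There $\langle\Lambda\Phi,\psi\rangle=0$. Pairing with $D\Phi$ gives $b=0$, and pairing with $\psi$ gives $\langle\cL\psi,\psi\rangle=0$. By Eq.~\eqref{pos} and the side conditions, $\psi=0$, and then $\vartheta=0$. This completes the induction.

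To compute $\beta$, put $\psi=\Psi-\Phi$, so that
\[
i\cD\psi=\cL\psi-(\gamma-1)P'(\Phi)+\beta|y|^2\Phi+i\Theta\Phi+O(\ep^6).
\]
Pairing with $i|y|^2\Phi$ gives $\omega(\psi,D\Phi)=O(\ep^4)$. The conditions on $J_X$ give $\langle\Lambda\Phi,\psi\rangle=O(\ep^6)$. Pairing with $D\Phi$ then gives $2(\gamma-1)P(\Phi)+\beta\|y\Phi\|^2=O(\ep^5)$, which is Eq.~\eqref{beta}.

Periodicity and the symmetry of $\beta$ follow from uniqueness. For the symmetry, combine complex conjugation with $(T,B)\mapsto(-T,-B)$. \done

The coefficients at $T$ depend only on the derivatives of $\gamma$ at $T$. They therefore agree with the periodic ones for $T\ge2\pi$. For a ramp, $\Psi=\Phi$ at $T=0$.

\subsection{An adiabatic invariant}

Let $\cF'(\Psi)$ be the linearization of $\cF$, and let $\cM=\cD-\cF'(\Psi)$. Put
\[
Z_1=X_1\Psi-\partial_L\Psi,\qquad Z_2=X_2\Psi-\partial_B\Psi .
\]
We call these two vectors, together with $X\Psi$ for $X\in\fh\oplus\mathfrak t$, the \emph{tangent vectors}.

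\begin{lemma}\label{invariant}
There is a formal series of quadratic forms $\cN(w)=(\mathcal Q\vec w,\vec w)$, with $\mathcal Q=\mathcal Q^*$ and with the coefficients of $\mathcal Q-\frac12(1+\sigma)$ in $\fB_1$, such that:
(i) $\cN$ is conserved by the equation $\cM w=0$;
(ii) $\mathcal Q$ annihilates the tangent vectors;
(iii) $\cN=(\sigma\Pi\vec w,\Pi\vec w)+\omega(\partial_\theta\Phi,w)^2+O(\ep^3)$, where the second term is omitted if $\Phi$ is round.
\end{lemma}

\proof Acting on $\vec w$, the operator $i\cF'(\Psi)$ becomes $\cH=\cH_0+\sum_{k\ge3}\ep^k\cH_k$, with $\sigma\cH$ symmetric. Call an operator \emph{regular} if it is the sum of an element of $\fB$ and an operator $i\operatorname{diag}(X,\bar X)$ with $X\in\mathfrak g$. Each $\cH_k$ is regular. By Lemma~\ref{linear}(i), the commutator of a regular operator with $\Pi$ lies in $\fB$.

We construct $W=1+\sum\ep^kW_k$ and $\mathcal B=\cH_0+\sum\ep^k\mathcal B_k$, with $W_k\in\fB_1$ and with $\mathcal B_k$ regular and commuting with $\Pi$, such that
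\[
i(\cD W)=\cH W-W\mathcal B .
\]
At order $k$ this says $\mathcal B_k=F_k+[\cH_0,W_k]$, where $F_k$ is regular and determined by the lower orders. Lemma~\ref{linear}(ii) gives $W_k$ with $[\cH_0,W_k]=-[[F_k,\Pi],\Pi]$. This removes the off-diagonal part of $F_k$, as required. Then $\cP=W\Pi W^{-1}=\Pi+O(\ep^3)$ satisfies
\[
\cP^2=\cP,\qquad i(\cD\cP)=[\cH,\cP].
\]

We claim that $\cP$ annihilates the tangent vectors. Commuting the generators with $\cF$, and differentiating $\cD\Psi=\cF(\Psi)$, we find
\begin{align*}
\cM(X\Psi)&=[X,Y]\Psi\quad(X\in\fh\oplus\mathfrak t),\qquad \cM(i|y|^2\Psi)=4D\Psi,\\
\cM(D\Psi)&=-2\cD\Psi-4i\beta|y|^2\Psi+2(\Theta-i\Lambda)\Psi,\\
\cM\partial_L\Psi&=-2L^{-1}\cD\Psi-L^2f_L\partial_B\Psi-i\beta_L|y|^2\Psi+\Theta_L\Psi,\\
\cM\partial_B\Psi&=-\ep^2L^2\partial_L\Psi-L^2f_B\partial_B\Psi-i\beta_B|y|^2\Psi+\Theta_B\Psi .
\end{align*}
Since $4\beta=\ep^2L^3f$, these combine into
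\[
\cM Z_1=-L^2f_LZ_2+\big[2L^{-1}(\Theta-i\Lambda)-\Theta_L\big]\Psi,\qquad
\cM Z_2=-\ep^2L^2Z_1-L^2f_BZ_2-\Theta_B\Psi .
\]
So the list $Z$ of tangent vectors satisfies $\cM Z=mZ$, with a scalar matrix $m=m_0+O(\ep)$ and $m_0^2=0$. The list $\cP\vec Z$ satisfies the same system. If it were nonzero, its lowest coefficient $q$ would satisfy $i\cH_0q=m_0q$ and $\Pi q=q$. Then $\cH_0^2q=0$, and so $q=\Pi q=0$. This proves the claim.

If $\Phi$ is round, take $\cN=(\sigma\cP\vec w,\cP\vec w)$. It is conserved because $\cP$ maps solutions to solutions and the flow preserves $(\sigma\cdot,\cdot)$. Otherwise add $\ell(w)^2$, where $\ell(w)=\omega(\partial_\theta\Psi,w)$. This is conserved because $\cM\partial_\theta\Psi=0$. It vanishes on the tangent vectors, since $\ell(X\Psi)=J_{[\partial_\theta,X]}(\Psi)=0$ for $X\in\mathfrak g$, and $\ell(\partial_\zeta\Psi)=\partial_\zeta J_{\partial_\theta}(\Psi)=0$. \done

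\subsection{Nonlinear propagation}\label{nonlinear}

We now truncate $\Psi,\beta,\Theta,\mathcal Q$ at order $\ep^{2M+1}$. The formal identities then hold with errors $O(\ep^{2M})$, which are $O(\eta^2)$. In Lemma~\ref{invariant}(i) the error is a bounded form, since all terms containing $\cH_0$ cancel exactly.

For $w=v-\Psi$, Eq.~\eqref{frame} becomes
\begin{equation}\label{weq}
w_s=\cF'(\Psi)w+\mu_1Z_1+\mu_2Z_2+(X+X_0)\Psi+(\mu_1X_1+\mu_2X_2+X+X_0)w+n ,
\end{equation}
where
\[
\|n\|\le C(\|w\|^2+\|w\|_4^2+\|w\|_6^3+\eta^2).
\]
Conservation of $G(u)$, together with $[U,G(\Phi)]=0$, gives
\begin{equation}\label{gram}
|G(v)-G(\Phi)|+|X_0|\le C\eta .
\end{equation}

We argue by continuity. Assume that $\|w\|\le A\eta$, and that $(L,B)$ stays in a fixed compact subset of $\{L>0\}$, specified below. The constant $A$ will be fixed later, and $C$ does not depend on it once $\ep$ is small.

\emph{Choice of the frame.} Start from $(L_0,B_0)$, $x_0=\xi=0$ and $U=1$. We require that $\langle X'\Phi,w\rangle$ stay constant for all $X'\in\fh_0\oplus\mathfrak s$. This is a linear system for $(\mu_1,\ep^2\mu_2,X)$. It is uniformly invertible, because
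\[
Z_1=L^{-1}D\Phi+O(\ep),\qquad \ep^{-2}Z_2=-\tfrac i4L|y|^2\Phi+O(\ep).
\]
It thus defines the frame through ordinary differential equations. Using $\|w\|_4^2\le\|w\|^{1/2}\|w\|_6^{3/2}$, we get
\[
\mu:=|\mu_1|+\ep^2|\mu_2|+|X|+|X_0|\le C(A\eta+\|w\|_6^3).
\]

\emph{Short intervals.} In the original variables, $\mathcal GUw$ solves the free Schr\"odinger equation with a source of $L^2$ norm at most $C(A\eta+\|w\|_6^3)$. We use the Strichartz estimate in $L^3_zL^6_x$ for data in $L^2$ and sources in $L^1_zL^2_x$ \cite{Cazenave}. On intervals of length at most one it gives
\[
\|w\|_{L^3L^6}\le C\big(A\eta+\|w\|_{L^3L^6}^3\big).
\]
By continuity in the endpoint of the interval, on each such interval
\begin{equation}\label{unit}
\|w\|_{L^3L^6}\le CA\eta,\qquad \int\mu\,ds\le CA\eta,\qquad \int\|n\|\,ds\le CA^2\eta^2 .
\end{equation}
The solution continues, and stays Schwartz, as long as its $L^3L^6$ norm is finite \cite{Cazenave}.

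\emph{The shape.} Differentiate $\cN(w)$ using Eq.~\eqref{weq}. The linear term and the tangent vectors are removed by Lemma~\ref{invariant}, up to truncation errors. The terms $X'w$ with $X'\in\mathfrak g$ contribute $O(\mu\|w\|^2)$. Indeed, $X'$ is skew-adjoint, and its product with the $\fB_1$ part of $\mathcal Q$ is bounded. The terms $\mu_1\partial_L\mathcal Q+\mu_2\partial_B\mathcal Q$ obey the same bound, since $\partial_\zeta\mathcal Q=O(\ep^3)$.

By Eq.~\eqref{unit}, $\cN$ therefore changes by at most $CA^3\eta^3$ per unit interval. Thus
\[
\cN\le C\eta^2(1+A^3\ep^2)\qquad\text{for } z\le\ep^2/\eta .
\]
Equation~\eqref{gram} gives $|\omega(X'\Phi,w)|\le C\eta$ for $X'\in\mathfrak k$, and the frame conditions bound the last sum in Eq.~\eqref{coer} by $C\eta^2$. By Eq.~\eqref{coer} and Lemma~\ref{invariant}(iii), $\|w\|\le C_1\eta$ for small $\ep$, with $C_1$ independent of $A$. We fix $A=2C_1+2$, which improves the assumption on $w$.

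\emph{The width.} By Eq.~\eqref{beta}, Eq.~\eqref{LB} without the terms $\mu_j$ is
\[
L_T=\ep B,\qquad B_T=-\kappa\chi\,(\gamma_1\cos T+\ep\gamma_0)L^{-3}+O(\ep^2).
\]
By Eq.~\eqref{unit}, the omitted terms have total integral at most $CA\eta\ep^{-2}(1+z)$. In particular $(L,B)=(L_0,B_0)+O(\ep)$ at $T=2\pi$.

For $T\ge2\pi$ put $p=B+\kappa\gamma_1L^{-3}\sin T$. The equations for $(L,p)$ have a periodic right side of order $\ep$, and they are invariant under $(T,p)\mapsto(-T,-p)$. Their leading average is
\[
L_T=\ep p,\qquad p_T=\ep\big(-\kappa\gamma_0L^{-3}+\tfrac32\kappa^2\gamma_1^2L^{-7}\big),
\]
with Hamiltonian $\ep E$. The function $E$ has a single critical point, a nondegenerate minimum, and its negative level sets are closed curves.

Choose $E(L_0,B_0)<E_1<E_2<0$. The compact set above is taken to contain a neighborhood of the region $E(L,p)\le E_2$ and of the limiting path for $T\le2\pi$. A periodic change of variables, $O(\ep)$-close to the identity, makes the system autonomous up to $O(\ep^M)$ \cite{SVM}. If its coefficients are normalized to have zero mean, it is unique, so the autonomous system is again reversible.

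Near the annulus $E_1\le E\le E_2$, each orbit of the autonomous system crosses $p=0$ twice and transversally. By reversibility the orbit is closed. The value of $E$ at its outer crossing is thus a first integral, equal to $E+O(\ep)$ in $C^1$. While the true trajectory is in the annulus, and $z\le c\ep^2/\eta$, this integral changes by at most $C(Ac+\ep^3)$. For small $c$ and $\ep$ the trajectory cannot cross the annulus. This closes the continuity argument and proves Theorem~\ref{main}. \done

\section{Higher-order modes guided by a Townes soliton}\label{radial}

Let $u_0$ be a guiding beam with $a_{00}=1$. Let the other beams form one group, with $a_{0j}=a>0$ and $a_{jk}=b'\in\mathbb R$. Unequal positive cross couplings, as allowed in Ref.~\cite{AMP}, reduce to this form by rescaling the amplitudes. The guided modes are the bound states of $h=-\Delta-aQ^2$. By the min-max principle, a mode with any prescribed number of radial nodes and any angular index $m$ exists once $a$ is large enough.

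\subsection{Two beams and vanishing coupling}

Write $u_1=\sqrt\alpha\,\psi$ with $\|\psi\|=1$. For $\alpha=0$ the equation for $\psi$ is linear.

\begin{theorem}\label{two}
Let $\varphi=F(r)e^{im\theta}$ be any normalized bound state of $h$. Let $\chi$ be a ramp, and let $u_0(0)$ satisfy the hypotheses of Theorem~\ref{main} with $\Phi=Q$ and $(L_0,B_0)=(1,0)$. Let $\psi(0)$ be Schwartz and $0\le\alpha\le\eta^2$. Then $u_0$ satisfies Eq.~\eqref{est} for $z\le c\ep^2/\eta$. Moreover, there is a profile $\Xi(\zeta)=\varphi+O(\ep^3)$ such that, for some real function $\tau(z)$,
\[
\|\psi(z)-e^{i\tau}\mathcal G_{L,B,x_0,\xi}\Xi\|\le\|\psi(0)-\varphi\|+C\eta(1+z).
\]
\end{theorem}

\proof Since $\|u_1\|\le\eta$, the Strichartz argument applies to the pair $\hat w=(w,\,\mathcal G^{-1}u_1)$. The extra force $|u_1|^2u_0$ conserves $\|u_0\|$, and it is bounded by $C(|\hat w|^2+|\hat w|^3)$. It can be included in $n$, and Sec.~\ref{nonlinear} is otherwise unchanged.

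By uniqueness, $\Psi$ is radial. Let $-e$ be the eigenvalue of $\varphi$. In the angular sector $m$ we solve
\[
i\cD\Xi=(-\Delta-a\gamma|\Psi|^2+\beta|y|^2+\vartheta)\Xi,\qquad \|\Xi\|=1,
\]
order by order, with real $\vartheta=e+O(\ep^3)$. If both equations hold up to $O(\ep^k)$, then $\cD\|\Xi\|^2=O(\ep^{k+1})$. So the leading residual has a real component along $\varphi$, which $\vartheta$ cancels. The operator $h+e$ is invertible on the rest of the sector, and a real multiple of $\varphi$ restores the norm. For a ramp, $\Xi=\varphi$ at $T=0$.

Truncate as before. With a suitable $\tau$, the function $e^{i\tau}\mathcal G\Xi$ solves the equation for $\psi$, regarded as linear with its actual real potential, up to a residual of norm at most $C(\mu+\eta+\|\hat w\|_4^2)$. The integral of this over a unit interval is $O(\eta)$. The linear flow is unitary, so Duhamel's formula gives the claim. \done

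For example, let $\psi(0)=\varphi$, $\eta=\ep^M$ and $z\le\ep^{-M/2}$ with $M>4$. The fraction of power lost by the excited beam is then $O(\ep^M)$.

\subsection{Fixed nonlinear coupling}

We now remove the restriction $\alpha\le\eta^2$. For real $V\in L^2$, $\lambda>0$, $b\in\mathbb R$ and $\psi=(\psi_1,\dots,\psi_N)$, let
\[
S_V(\psi)=\frac12\int\big(|\nabla\psi|^2+(\lambda-V)|\psi|^2\big)-\frac b4\int|\psi|^4+\frac14\tr G(\psi)^2 .
\]
A \emph{guided state} of $V$ is a real critical point of some $S_V$, with linearly independent components, whose Hessian is nonnegative with kernel $\mathfrak u(N)\psi$.

The basic example has $b=0$. Let $-e_1,\dots,-e_N$ be all the eigenvalues of $-\Delta-V$ below $-\lambda$, with real orthonormal eigenfunctions $\varphi_j$. Put $n_j=e_j-\lambda$ and $\psi_j=\sqrt{n_j}\,\varphi_j$. This is a critical point, which we call a \emph{filled shell}. For $w_j=\sum_kc_{jk}\varphi_k+w_j^\perp$ its Hessian is
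\begin{align}
&\sum_j\langle(-\Delta-V+e_j)w_j,w_j\rangle+\frac12\sum_{j,k}\big|\sqrt{n_k}\,c_{jk}+\sqrt{n_j}\,\bar c_{kj}\big|^2\nonumber\\
&\qquad=\sum_j\langle(-\Delta-V+e_j)w_j^\perp,w_j^\perp\rangle+\frac12\sum_{j,k}\big|\sqrt{n_j}\,c_{jk}+\sqrt{n_k}\,\bar c_{kj}\big|^2,\label{pauli}
\end{align}
where we used $e_j-e_k=n_j-n_k$. The right side is nonnegative, and it vanishes exactly on $\mathfrak u(N)\psi$. So filled shells are guided states. This identity is the blocking mechanism. An excited beam alone has negative directions, which produce negative-energy modes in weakly coupled vector solitons \cite{PY}.

\begin{lemma}\label{attach}
(i) A guided state persists, and varies continuously in $H^2$, under small $L^2$ changes of $V$.

(ii) Let $\Phi$ be admissible and let $\psi$ be a guided state of $V[\Phi]=\sum k_I\rho_I$. Add a group of $N$ beams with cross couplings $k_I$ and self-coupling $b/\alpha+b'$. For small $\alpha>0$, the enlarged system has an admissible soliton
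\[
\big(\Phi+O(\alpha),\ \sqrt\alpha\,(\psi+O(\alpha))\big),
\]
up to constant orthogonal recombinations within the groups.

(iii) If $\Phi=Q$, then (ii) also holds when the kernel of $S_V''(\psi)$ is $\mathfrak u(N)\psi\oplus\mathbb R\partial_\theta\psi$.
\end{lemma}

\proof For (ii), give the new group the constants $c_I=\lambda$ and $d_I=1/\alpha$. At $(\Phi',\sqrt\alpha\,\psi')$ the total functional is $S(\Phi')+\alpha S_{V[\Phi']}(\psi')+O(\alpha^2)$. Its gradient has the form $(g_1,\sqrt\alpha\,g_2)$, where
\[
g_1=S'(\Phi')+O(\alpha),\qquad g_2=S_{V[\Phi']}'(\psi')+O(\alpha).
\]
Let $\mathcal Z=\ker\cL\oplus\ker S_V''(\psi)$. At $\alpha=0$ the linearization of $(g_1,g_2)$ is triangular, with diagonal blocks $\cL$ and $S_V''(\psi)$. The implicit function theorem in $\langle y\rangle^{-1}H^2$ gives a unique small correction, orthogonal to $\mathcal Z$, for which $(g_1,g_2)\in\mathcal Z$. It is $O(\alpha)$, and it is real by uniqueness.

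The gradient then lies in $\mathcal Z$. It is also orthogonal to the tangent space of the orbit of $(\Phi',\sqrt\alpha\,\psi')$ under the unitary symmetries and Euclidean motions. That tangent space contains a subspace converging to $\mathcal Z$ as $\alpha\to0$. Hence the gradient vanishes.

The Hessian differs from $\cL\oplus S_V''(\psi)$ by $O(\sqrt\alpha)$ in norm, and it annihilates the same tangent space. It therefore has one negative eigenvalue and no further kernel. An orthogonal recombination diagonalizes $G$. Elliptic regularity and exponential decay make the solution Schwartz.

In (iii) the extra direction is the limit of $\alpha^{-1/2}(\partial_\theta\Phi',\sqrt\alpha\,\partial_\theta\psi')$, since $\partial_\theta\Phi'=O(\alpha)$. Part (i) is the same argument in $H^2$, for $S_V$ alone and the symmetry $U(N)$. \done

\begin{theorem}\label{shell}
Fix $a>0$, $b'$ and $\lambda>0$. Let $\varphi_1,\dots,\varphi_N$ be all the modes of $h$ with eigenvalues $-e_j<-\lambda$, taken in the form $F(r)\cos m\theta$ or $F(r)\sin m\theta$. For every sufficiently small $\alpha>0$ there is an admissible soliton with
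\[
\Phi_0=Q+O(\alpha),\qquad \Phi_j=\sqrt{\alpha(e_j-\lambda)}\,\big(\varphi_j+O(\alpha)\big),
\]
where $\Phi_j$ has the same angular dependence and number of nodes as $\varphi_j$. Theorem~\ref{main} applies to it with $\alpha$ fixed, independently of $\ep$, $\eta$ and $M$. The matrix $U$ stays within $C\eta(1+z)$ of a diagonal one whose entries agree on each cosine-sine pair.
\end{theorem}

\proof Apply Lemma~\ref{attach}(ii) to $Q$ and the filled shell of $aQ^2$. The kernel of the resulting Hessian has dimension $\dim\mathfrak k+2$, so the centered soliton is round and its group intensities are radial. The $\Phi_j$ are then the lowest $N$ eigenfunctions of a radial operator $h+O(\alpha)$, with powers determined by their eigenvalues. They can be chosen with separated variables, and Sturm's theorem gives their nodes.

Rotations and reflections of the plane, each combined with the matching orthogonal transformation of the components, leave $\Phi$ fixed. By uniqueness in Lemma~\ref{profile}, $\Theta$ commutes with these orthogonal matrices. It also commutes with $G(\Phi)$, and each angular index $m\ge0$ occurs at most once in an eigenspace. So $\Theta$ is diagonal and scalar on each pair. The claim on $U$ follows from its equation and Eq.~\eqref{unit}. \done

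Each beam therefore keeps its own mode, up to $O(\ep^2)$, throughout the interval of Theorem~\ref{main}. A constant unitary recombination of a pair turns it into two vortices $F(r)e^{\pm im\theta}$, which are covered as well.

\section{Arbitrary profiles, with or without radial symmetry}\label{asym}

The modes of the Townes waveguide only resemble the solutions $R_n$. We now stabilize the profiles of Eq.~\eqref{stat} themselves.

\begin{theorem}\label{universal}
Let $\phi\ne0$ be any real $H^1$ solution of Eq.~\eqref{stat}, and let $\delta>0$. There are finitely many beams, constant couplings $a_{jk}$, and an admissible soliton $\Phi$ with a component $\Phi_j$ such that
\[
\|c_*\Phi_j-\phi\|_{H^2}<\delta
\]
for some constant $c_*$. The power of $\Phi_j$ differs from all others in its group. Hence Theorem~\ref{main} applies with these fixed couplings, and the matrix in Eq.~\eqref{est} acts on this component only by a phase.
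\end{theorem}

The proof shows that admissible solitons can generate essentially any waveguide. Call a set of real $L^2$ functions \emph{attainable} if each finite subset can be approximated in $L^2$, to any accuracy, by linear combinations of the group intensities of a single admissible soliton. Closed spans and increasing unions of attainable sets are attainable. By Lemma~\ref{attach}, an attainable set remains attainable if we append the intensities $|\psi|^2$ of any guided states of its elements.

\begin{lemma}\label{algebra}
The $L^2$ closure of the algebra generated by an attainable set of bounded functions is attainable.
\end{lemma}

\proof Let $V$ be a bounded element of the span. Let $\mathcal V$ be the closed span of the intensities of all filled shells of the potentials $\nu V$, $\nu\in\mathbb R$. We may append $\mathcal V$ to the set. By polarization and iteration, it suffices to show that $V^2\in\mathcal V$.

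The shell intensity $\sum(e_j-\lambda)_+\varphi_j^2$ is piecewise linear in $\lambda$. Taking its right derivative shows that, for $\nu,t>0$, the function $\varrho_\nu=\sum_{e_j>\nu t}\varphi_j^2$ built from $\nu V$ lies in $\mathcal V$.

Weyl's law \cite{FLW} states that, for $W\in L^1_{\rm loc}(\mathbb R^2)$ with $W_+\in L^2$,
\[
\lim_{\nu\to\infty}\nu^{-2}\tr(-\Delta-\nu W)_-=\frac1{8\pi}\int W_+^2 .
\]
Let $g\in L^2$ be orthogonal to $\mathcal V$. Use the eigenfunctions in $\varrho_\nu$ as trial functions. Since $\int g\varrho_\nu=0$, for all real $\tau$ we get
\[
\tr\big(-\Delta-\nu(V-t+\tau g)\big)_-\ge\tr\big(-\Delta-\nu(V-t)\big)_- .
\]
So $\int(V-t+\tau g)_+^2$ is smallest at $\tau=0$, and $\int g(V-t)_+=0$. Thus $(V-t)_+\in\mathcal V$, and likewise $(-V-t)_+\in\mathcal V$. Finally,
\[
V^2=2\int_0^{\|V\|_\infty}\big[(V-t)_++(-V-t)_+\big]\,dt\in\mathcal V .
\]
\done

\begin{lemma}\label{all}
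For every real $V\in L^2$, the set $\{V\}$ is attainable.
\end{lemma}

\proof \emph{Breaking the rotational symmetry.} The operator $-\Delta-3Q^2=\cL_+-1$ has a radial ground state $\varphi_1$. Its next eigenvalue is $-1$, with eigenfunctions $\varphi_2=F(r)\cos\theta$ and $\varphi_3=F(r)\sin\theta$, where $F\propto Q'$. Take $\lambda=1/2$ and occupy only $\varphi_1$ and $\varphi_2$. For $b=0$, Eq.~\eqref{pauli} shows that the Hessian is nonnegative, with kernel $\mathfrak u(2)\psi\oplus\mathbb C(0,\varphi_3)$.

No kernel element is real with the same parities in $y_1,y_2$ as $\psi$. So $\psi$ continues to small $b>0$ within that parity class. The Hessian splits into a real and an imaginary block. The real block keeps its two null vectors, which come from $\mathfrak{so}(2)$ and $\partial_\theta$, and so it remains nonnegative.

The imaginary block is given by Eq.~\eqref{pauli} with the potential $3Q^2+b|\psi|^2$. The third eigenvalue for this potential exceeds the second by
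\[
b\int|\psi|^2(\varphi_2^2-\varphi_3^2)+O(b^2)=bn_2\int F^4\cos^2\theta\cos2\theta+O(b^2)>0 .
\]
So the extra imaginary null vector is removed, and Lemma~\ref{attach}(iii) applies. Letting $\alpha\to0$ and then $b\to0$, we see that $\{Q^2,\ n_1\varphi_1^2+n_2\varphi_2^2\}$ is attainable.

These two functions separate the points of the closed first quadrant, and $Q^2$ vanishes nowhere. By the Stone-Weierstrass theorem, their algebra is uniformly dense among the continuous functions that vanish at infinity and are even in $y_1$ and $y_2$. Multiplying by $Q^2$ and using Lemma~\ref{algebra}, we conclude that the space of all real $L^2$ functions even in both variables is attainable.

\emph{Breaking the reflections.} Take $N=1$, $\lambda=1/2$ and $\psi^0=tQ$, with $t>0$ and $\|\psi^0\|^2=1/2$. This is a critical point for the well $V_1=(1-bt^2)Q^2$. Fix $b>0$ so small that its real Hessian
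\[
\cL_--2b(\psi^0)^2+2\psi^0\langle\psi^0,\cdot\rangle
\]
is positive definite. Place copies of $V_1$ at the four points $(\pm R,\pm R)$, and put $d=(R,R)$. The resulting potential is even in both variables, and $\psi^0(\cdot-d)$ solves its equation with an error that tends to zero as $R\to\infty$.

In each empty well the linearized operator is $\cL_-+bt^2Q^2$, which is positive definite. A partition of unity at scale $R$ shows that the real Hessian is uniformly positive definite. So there is an exact real solution $\psi=\psi^0(\cdot-d)+o(1)$ in $H^2$, and hence in $L^\infty$. The same partition shows that the imaginary block becomes positive definite after a rank-one operator is added. It therefore has at most one nonpositive eigenvalue, which must be zero, with eigenfunction $\psi$. Thus $\psi$ is a guided state, and we may append $\psi^2$.

Now let $V$ be continuous with compact support. Let $V_{\rm s}$ be the sum of $V(\cdot-d)$ and its three mirror images. For large $R$, the minimum of $\psi^2$ on the first support exceeds its maximum on the other three. Hence $V(\cdot-d)=k(\psi^2)V_{\rm s}$ for a continuous function $k$, which can be approximated uniformly by polynomials. By Lemma~\ref{algebra}, $\{V(\cdot-d)\}$ is attainable. Translation and density finish the proof. \done

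\noindent\emph{Proof of Theorem~\ref{universal}.} The function $\phi$ is an eigenfunction of $-\Delta-\phi^2$ with eigenvalue $-1$. We first make this eigenvalue simple. Changing the sign of $\phi$ if necessary, take a nonzero smooth bump $g\ge0$ supported in a disk where $\phi>0$. Put $\phi_t=\phi+tg$, and let $V_t=1-\Delta\phi_t/\phi_t$ in the disk and $V_t=\phi^2$ outside. Then $(-\Delta-V_t)\phi_t=-\phi_t$.

At $t=0$ we have $\partial_tV_t=(-\Delta+1-\phi^2)g/\phi$. For a real function $F$ in the eigenspace, integration by parts gives the first-order splitting form
\[
-\int\partial_tV_t\,F^2=2\int g\,\phi\,|\nabla(F/\phi)|^2 .
\]
By unique continuation, this vanishes only for $F\propto\phi$. So $-1$ is a simple eigenvalue for small $t>0$. Fix such a $t$ with $\|\phi_t-\phi\|_{H^2}<\delta/2$.

The filled shell of $V_t$ with $\lambda=1/2$ has a component proportional to $\phi_t$, whose power is a simple eigenvalue of the Gram matrix. By Lemma~\ref{all}, $V_t$ can be approximated by a combination of the group intensities of an admissible soliton. Continue the shell to that potential by Lemma~\ref{attach}(i), and attach it by Lemma~\ref{attach}(ii). A simple Gram eigenvalue and its eigenvector vary continuously. So the corresponding component, after normalization, is as close to $\phi_t$ as we wish. \done

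\section{Conclusions}\label{concl}

We have proved that a weak sinusoidal modulation stabilizes high-order solutions in vector layered media over distances beyond any power of the period. The continuous loss found in Ref.~\cite{AMP} for two beams can be made smaller than any power of the modulation frequency. The decay of the excited beam at finite coupling can be prevented by occupying the lower modes. With further beams, every real stationary profile can be stabilized to any accuracy, including the asymmetric ones.

The results have limits. They concern long but finite distances, and longer distances require smaller errors in the input shape. We have not estimated the constants, and we claim nothing for the strong, fast modulation simulated in Ref.~\cite{AMP}. In Theorem~\ref{universal} the profile is guided by the other beams, whose number depends on $\phi$ and $\delta$ and whose couplings may be large and of either sign. Whether the high-order solutions of the scalar equation \eqref{nls} can be stabilized is not decided here.

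\end{document}
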